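\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Qb{\overline{\Q}}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[Roth's theorem and period lengths]{Roth's theorem and period length of continued fractions of linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Singh and Sprang proved that a non-degenerate linear recurrence in a real quadratic field whose continued fractions have bounded period length lies in one of three explicit classes. Their proof depends on the Subspace Theorem in several ways. We give a short proof of the full result in which the only approximation theorem used is Roth's theorem over number fields. The idea is to approximate several terms of the sequence at once and then to eliminate all roots but one.
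\end{abstract}

\subjclass[2020]{Primary 11J68, 11A55; Secondary 11B37, 11R06}
\keywords{Continued fraction, period length, linear recurrence, Roth's theorem}

\maketitle

\section{Introduction}
By Lagrange's theorem, the partial quotients of a real quadratic irrational $x$ repeat from some point on. Let $\ell(x)$ be the length of the shortest period, and put $\ell(x)=0$ for $x\in\Q$. It is usually hard to tell how $\ell$ varies in a family. Schinzel \cite{Sch} treated the families $\sqrt{f(n)}$ with $f$ a polynomial. Mend\`es France \cite[Problem 6]{MF} asked about the powers of a fixed quadratic irrational $\alpha$, and Corvaja and Zannier \cite{CZ} answered him by means of the Subspace Theorem: $\ell(\alpha^n)$ is bounded exactly when $\alpha$ is a unit. Kumar, Singh and Sprang \cite{KSS} then found necessary conditions for boundedness along an arbitrary linear recurrence. The purpose of this paper is to give a simpler proof of their theorem.
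\smallskip

Fix $K=\Q(\sqrt D)\subseteq\R$ with $D>1$ squarefree, and write $x'$ for the conjugate of $x\in K$. We take $\Qb\subseteq\C$ and put $G_\Q=\mathrm{Gal}(\Qb/\Q)$. A linear recurrence $\underline{x}=(x_n)_{n\in\Z}$ of algebraic numbers has a unique \emph{power sum form}
\[
x_n=\sum_\alpha f_\alpha(n)\alpha^n,
\]
with distinct $\alpha\in\Qb^\times$ and non-zero $f_\alpha\in\Qb[X]$. The numbers $\alpha$ are the \emph{roots} of $\underline x$, and $1+\deg f_\alpha$ is the \emph{multiplicity} of $\alpha$. The monic polynomial with these roots and multiplicities is the \emph{characteristic polynomial} of $\underline x$; its degree is the \emph{order} of $\underline x$. A subset of $\Qb^\times$ is \emph{non-degenerate} if no quotient of two distinct members is a root of unity, and a recurrence is non-degenerate if its set of roots is. The following terminology comes from \cite{KSS}.

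\begin{definition}
A linear recurrence in $K$ is \emph{unital Pisot} if its roots are algebraic units and each monic irreducible factor $\pi\in K[X]$ of its characteristic polynomial has the following property: one of $\pi,\pi'$ has all its roots in $|z|<1$, and the other has all its roots in $|z|>1$. In particular $\pi\neq\pi'$.
\end{definition}

Here is the result to be proved.

\begin{theorem}[{\cite[Theorem 1.3]{KSS}}]\label{thm:main}
Let $\underline A=(A_n)_{n\in\Z}$ be a non-degenerate linear recurrence in $K$ with $\sup_{n\in\Z}\ell(A_n)<\infty$. Then exactly one of the following holds:
\begin{enumerate}
\item Every $A_n$ is rational.
\item $A_n-A_n'=(\pm1)^n\beta$ for a fixed sign and a fixed $\beta\in K\setminus\Q$, and the rational numbers $A_n+A_n'$ have bounded denominators.
\item The recurrence $(A_n-A_n')_n$ is non-zero and unital Pisot. Each root $\alpha$ of $(A_n+A_n')_n$ is an algebraic integer if $|\alpha|\geq1$, and the reciprocal of an algebraic integer if $|\alpha|\leq1$.
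\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:disjoint}
The three cases exclude one another. Indeed, $(A_n-A_n')_n$ vanishes only in case \textup{(a)}, has a root on the unit circle in case \textup{(b)}, and has no such root in case \textup{(c)}.
\end{remark}

The proof in \cite{KSS} rests on two consequences of the Subspace Theorem: the theorem of Kulkarni--Mavraki--Nguyen \cite{KMN} on power sums close to integers, and lower bounds for the growth of recurrences at every place. It also uses Schinzel's theorem and a bound for the effect of M\"obius transformations on periods, and it ends with a case analysis in ten steps. We need none of these. Apart from textbook facts, we use only Roth's theorem and van der Waerden's theorem.

Our starting point is that of \cite[Lemma 5]{CZ} and \cite{KSS}: a short period forces a large partial quotient, and the first large one gives a good rational approximation to $A_n$. One such approximation involves all the roots together, which is what calls for the Subspace Theorem. But the hypothesis holds for every $n$, so we can approximate several terms $A_n,A_{n+d},A_{n+2d},\dots$ with a common denominator. A fixed linear combination of these terms retains a single root $\alpha$. The same combination of the numerators is an integer of $\Q(\alpha)$ which we control in every complex embedding. Roth's theorem then applies, much as Ridout's theorem does in Mahler's work \cite{Mah} on $(3/2)^n$. Van der Waerden's theorem supplies suitable indices and replaces the growth estimates. This method says nothing about sparse sets of indices, so it does not recover the finer statements in \cite{CZ} that certain period lengths tend to infinity. Theorem \ref{thm:main} makes no claim of that kind.

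Eliminating roots by combining consecutive nearest integers is a classical device in distribution modulo one, going back to Pisot \cite{Pis}. A recent version for general recurrences is due to Chen, Ye and Zheng \cite{CYZ}, who also give a more general form of the differencing argument in Step 2 below. Lemma \ref{lem:progression} is in the spirit of B\'ezivin's use of Szemer\'edi's theorem for zeros of recurrences \cite{Bez}.

\section{Continued fractions and period lengths}
For an irrational real number $x$, let $a_i=a_i(x)$, $p_i/q_i$ and $\theta_i$ be its partial quotients, convergents and complete quotients. Thus $\theta_0=x$ and $\theta_i=a_i+1/\theta_{i+1}$. With $\|\cdot\|$ the distance to the nearest integer, we have for $i\geq1$
\begin{equation}\label{eq:cf}
i\leq q_i\leq\prod_{j=1}^i(a_j+1),\qquad \|q_{i-1}x\|\leq\frac1{a_i}.
\end{equation}
We also use two facts due to Galois: a quadratic irrational $\theta$ with $\theta>1$ and $-1<\theta'<0$ has a purely periodic expansion, and $\ell(x')=\ell(x)$ for all $x\in K$.

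For $x=t+u\sqrt D$ with $t,u\in\Q$, let $\den(x)$ be the least common denominator of $t$ and $u$. The next lemma is our only use of periodicity.

\begin{lemma}\label{lem:period}
Given $c,L>0$, there is an $M$ such that every $x=t+u\sqrt D\in K$ with $|u|\geq c$ and $\ell(x)\leq L$ satisfies
\[
\den(x)\,|u|\leq 2\prod_{i=1}^M\bigl(a_i(x)+1\bigr).
\]
\end{lemma}

\begin{proof}
Fix an integer $i>1/c$. The interval between $p_{i-1}/q_{i-1}$ and $p_i/q_i$ contains $x$ and has length $1/(q_{i-1}q_i)<c<|x-x'|$, so it does not contain $x'$. Hence
\[
\theta_{i+1}'=-\frac{q_{i-1}x'-p_{i-1}}{q_ix'-p_i}<0,\qquad
\theta_{i+2}'=\frac1{\theta_{i+1}'-a_{i+1}}\in(-1,0).
\]
With $s=i+2$ and $h=\ell(x)$, it follows that $\theta_{s+h}=\theta_s$.

The lattices $\Lambda_j=\Z+\Z\theta_j$ satisfy $\Lambda_{j+1}=\theta_{j+1}\Lambda_j$. So multiplication by $\eta=\theta_{s+1}\cdots\theta_{s+h}>1$ maps $\Lambda_s$ onto itself, and therefore maps $\Lambda_0$ onto itself. Thus $\eta$ is an irrational unit, and $\eta=a+bx$ with $a,b\in\Z$, $b\neq0$. Since $bx$ is an algebraic integer, $\den(x)\leq2|b|$. Consequently
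\[
\den(x)\,|u|\leq2|bu|=|\eta-\eta'|/\sqrt D\leq2\eta.
\]
As $\theta_j<a_j+1$, any integer $M\geq s+L$ will do.
\end{proof}

\begin{prop}\label{prop:cf}
Let $x_n=t_n+u_n\sqrt D\in K$, where $n$ runs through an infinite set of positive integers. Suppose that $\ell(x_n)$ is bounded and that $|u_n|$ is bounded away from zero.
\begin{enumerate}
\item If $|u_n|\to\infty$, then every limit point of $(x_n)_n$ in $\R/\Z$ is rational.
\item If $\den(x_n)|u_n|\gg\rho^n$ for some $\rho>1$, then there is a $\delta>0$ such that, along an infinite subset,
\[
\|Q_nx_n\|\leq e^{-\delta n}\quad\text{with positive integers } Q_n=e^{o(n)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$ from Lemma \ref{lem:period}. In case (a), the lemma gives $\max_{1\leq i\leq M}a_i(x_n)\to\infty$. But $a_1,\dots,a_M$ are constant near any irrational point of $\R/\Z$.

In case (b), pass to a subset along which $n^{-1}\log a_i(x_n)$ converges in $[0,\infty]$ for each $1\leq i\leq M$. By the lemma, one of the limits is positive. Let $i$ be the first index for which this happens. By \eqref{eq:cf}, we may take $Q_n=q_{i-1}(x_n)$.
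\end{proof}

\section{Linear recurrences and arithmetic progressions}
If a recurrence has rational values, then uniqueness of the power sum form gives $f_{\sigma(\alpha)}=\sigma(f_\alpha)$ for $\sigma\in G_\Q$. In particular, $G_\Q$ permutes its roots. If these roots are algebraic integers, the terms with $n\geq0$ have bounded denominators; if they are units, this holds for all $n\in\Z$.

We first show how to isolate one root.

\begin{lemma}\label{lem:isolate}
Let $\underline t,\underline u$ be rational recurrences whose orders add up to at most $k$, and suppose that the union $\Omega$ of their sets of roots is non-degenerate. Given $\alpha\in\Omega$ and $d\geq1$, there are algebraic integers $g_0,\dots,g_{k-1}\in\Q(\alpha)$ and numbers $\tau,\mu\in\Q(\alpha)$, not both zero, such that
\begin{equation}\label{eq:isolate}
\sum_{j=0}^{k-1}g_jt_{n+dj}=\tau\alpha^n,\qquad
\sum_{j=0}^{k-1}g_ju_{n+dj}=\mu\alpha^n\qquad(n\in\Z).
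\end{equation}
If $\alpha$ is not a root of $\underline t$, then $\tau=0$.
\end{lemma}

\begin{proof}
For $\gamma\in\Omega$, let $m_\gamma$ be the larger of its multiplicities in $\underline t$ and $\underline u$. Put
\[
G(X)=\sum_{j=0}^{k-1}g_jX^j=\frac{N}{X-\alpha^d}\prod_{\gamma\in\Omega}(X-\gamma^d)^{m_\gamma}.
\]
The product has rational coefficients, so the $g_j$ are integers of $\Q(\alpha)$ for a suitable positive integer $N$.

Let $E$ be the shift $x_n\mapsto x_{n+d}$. Applied to $f(n)\omega^n$ with $\omega\in\Omega$, the operator $E-\gamma^d$ lowers $\deg f$ by exactly one if $\omega=\gamma$ (constants go to zero). Otherwise it preserves $\deg f$, because $\omega^d\neq\gamma^d$. So $G(E)$ kills every term of $\underline t$ and $\underline u$ except those with root $\alpha$ and multiplicity $m_\alpha$, which become non-zero multiples of $\alpha^n$. Taking $n=0$ in \eqref{eq:isolate} shows that $\tau,\mu\in\Q(\alpha)$.
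\end{proof}

Van der Waerden's theorem \cite{vdW} says that for each $k$ there is a $W$ such that any colouring of $W$ consecutive integers with three colours contains a monochromatic arithmetic progression of $k$ terms. It gives all that we need about growth.

\begin{lemma}\label{lem:progression}
Let $\underline x,\underline y$ be non-degenerate rational recurrences of order at most $k$, let $\alpha$ be a root of $\underline x$, and let $\gamma$ be a root of $\underline y$. Let $|\cdot|_p$ be an extension of the $p$-adic absolute value to $\Qb$. Then there are $c>0$ and $d\geq1$ such that, for infinitely many $n>0$,
\begin{equation}\label{eq:large}
|x_m|\geq c|\alpha|^m\quad\text{and}\quad|y_m|_p\geq c|\gamma|_p^m
\end{equation}
for all $m\in\{n,n+d,\dots,n+(k-1)d\}$.
\end{lemma}

\begin{proof}
Take $W$ as above. For each $d\leq W$, Lemma \ref{lem:isolate} for the pair $(0,\underline x)$ expresses $\alpha^n$ as a linear combination of $x_n,x_{n+d},\dots,x_{n+(k-1)d}$ with coefficients independent of $n$. Hence, if $c$ is small enough, the first inequality in \eqref{eq:large} cannot fail throughout a $k$-term progression of difference at most $W$. The same is true of the second.

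Colour $m$ red if the first inequality fails, blue if only the second fails, and green if both hold. Every block of $W$ consecutive integers contains a monochromatic $k$-term progression, which must be green. Some difference $d\leq W$ occurs in infinitely many blocks of positive integers.
\end{proof}

\section{Approximations to powers and Roth's theorem}
For a place $v$ of a number field $F$, let $|\cdot|_v$ be the usual real, complex or $p$-adic absolute value raised to the power $[F_v:\Q_v]/[F:\Q]$. The product formula holds, and $H(\beta)=\prod_v\max(1,|\beta|_v)$ is the absolute height. We use Roth's theorem in the form given to it by Ridout and Lang; see \cite[Theorem 6.2.3]{BG}. The target $\infty$ is reduced to finite targets by a fractional linear change of variable, as in \cite[\S6.2]{BG}.

\begin{theorem}[Roth]\label{thm:roth}
Let $S$ be a finite set of places of $F$. For $v\in S$, extend $|\cdot|_v$ to $\Qb$ and choose $\xi_v\in\Qb\cup\{\infty\}$, with the convention $|\beta-\infty|_v=|1/\beta|_v$. For each $\epsilon>0$, only finitely many $\beta\in F^\times$ satisfy
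\[
\prod_{v\in S}\min(1,|\beta-\xi_v|_v)\leq H(\beta)^{-2-\epsilon}.
\]
\end{theorem}

\begin{lemma}\label{lem:roth}
Let $\alpha\in\Qb$ with $|\alpha|\geq1$, let $F=\Q(\alpha)$, and let $\delta>0$. For each embedding $\sigma\colon F\to\C$, let $\lambda_\sigma\in\Qb$. Suppose that for infinitely many $n>0$ there are algebraic integers $z_n\in F$ and positive integers $Q_n=e^{o(n)}$ with
\[
|\sigma(z_n)-Q_n\lambda_\sigma\sigma(\alpha)^n|\ll e^{-\delta n}\quad\text{for all }\sigma.
\]
Then there is a $\beta\in F$ such that $\sigma(\beta)=\lambda_\sigma$ whenever $|\sigma(\alpha)|\geq1$. If $\beta\neq0$, then $\alpha$ is an algebraic integer.
\end{lemma}

\begin{proof}
Put $\beta_n=z_n/(Q_n\alpha^n)$ and $\kappa=\delta/[F:\Q]$. For an Archimedean place $v$, choose an embedding $\sigma$ inducing it and extend $\sigma$ to $\Qb$. Use this to extend $|\cdot|_v$, and put $\lambda_v=\sigma^{-1}(\lambda_\sigma)$. For finite $v$, put $\lambda_v=0$. Then
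\begin{equation}\label{eq:local}
\begin{aligned}
|\beta_n-\lambda_v|_v&\ll e^{-\kappa n}|\alpha|_v^{-n}&&(v\text{ Archimedean}),\\
|\beta_n-\lambda_v|_v&\leq|Q_n|_v^{-1}|\alpha|_v^{-n}&&(v\text{ finite}).
\end{aligned}
\end{equation}
The product of $|Q_n|_v^{-1}$ over all finite places is $Q_n$, so
\begin{equation}\label{eq:height}
H(\beta_n)\ll Q_nH(\alpha)^n,\qquad\prod_{|\alpha|_v\geq1}\max(1,|\beta_n|_v)\ll Q_n.
\end{equation}

Let $S$ consist of the Archimedean places and those with $|\alpha|_v\neq1$. Choose $\xi_v=\lambda_v$ if $|\alpha|_v\geq1$, and $\xi_v=\infty$ otherwise. At least one Archimedean place is of the first kind. For $\beta_n\neq0$, the estimates \eqref{eq:local} and \eqref{eq:height} give
\begin{align*}
\prod_{v\in S,\ |\alpha|_v\geq1}\min(1,|\beta_n-\xi_v|_v)&\ll\frac{Q_ne^{-\kappa n}}{H(\alpha)^n}\ll\frac{Q_n^2e^{-\kappa n}}{H(\beta_n)},\\
\prod_{|\alpha|_v<1}\min(1,|\beta_n-\xi_v|_v)&=\prod_{|\alpha|_v<1}\frac1{\max(1,|\beta_n|_v)}\ll\frac{Q_n}{H(\beta_n)}.
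\end{align*}
Since $Q_n=e^{o(n)}$ and $\log H(\beta_n)=O(n)$, the product over $S$ is at most $H(\beta_n)^{-2-\epsilon}$ for some fixed $\epsilon>0$ and all large $n$. By Theorem \ref{thm:roth}, $\beta_n$ takes one value $\beta$ infinitely often.

If $|\sigma(\alpha)|\geq1$, the hypothesis gives $|\sigma(\beta)-\lambda_\sigma|\ll e^{-\delta n}$ for these $n$, so $\sigma(\beta)=\lambda_\sigma$. If $\beta\neq0$ and $v$ is finite, then \eqref{eq:local} gives $|\alpha|_v^n\leq Q_n/|\beta|_v=e^{o(n)}$, so $|\alpha|_v\leq1$.
\end{proof}

From now on we write a recurrence $\underline A$ in $K$ as
\[
A_n=t_n+u_n\sqrt D
\]
with rational recurrences $\underline t$ and $\underline u$. We let $\Omega$ be the union of their sets of roots. It is also the union of the sets of roots of $\underline A$ and $\underline A'$.

\begin{prop}\label{prop:key}
Suppose that $\ell(A_n)$ is bounded and that $\Omega$ is non-degenerate. Assume that $\underline u$ has a root of absolute value $>1$, or that $\underline u$ has a root of absolute value $1$ and some member of $\Omega$ is not an algebraic integer. Then, for every $\alpha\in\Omega$ with $|\alpha|\geq1$:
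\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ is an algebraic integer.
\item If $\alpha$ is a root of $\underline u$, then $|\sigma(\alpha)|<1$ for every $\sigma\in G_\Q$ that is non-trivial on $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k$ be the sum of the orders of $\underline t$ and $\underline u$. Apply Lemma \ref{lem:progression} with $\underline x=\underline u$ and a root of largest absolute value. Under the first assumption, the remaining choices do not matter. Under the second, choose $\underline y\in\{\underline t,\underline u\}$, a root $\gamma$ and $|\cdot|_p$ so that $|\gamma|_p>1$, and note that $\den(A_m)\geq|y_m|_p$. Either way we obtain $d\geq1$, $\rho>1$ and infinitely many $n>0$ with
\[
|u_{n+dj}|\gg1,\qquad\den(A_{n+dj})\,|u_{n+dj}|\gg\rho^n\qquad(0\leq j<k).
\]
Apply Proposition \ref{prop:cf}(b) to each of the $2k$ families $A_{n+dj}$ and $A'_{n+dj}$ in turn, shrinking the set of $n$ each time, and multiply the resulting denominators. This gives $\delta>0$ and, for infinitely many $n$, positive integers $Q_n=e^{o(n)}$ with
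\begin{equation}\label{eq:simul}
\|Q_nA_{n+dj}\|\leq e^{-\delta n},\qquad\|Q_nA'_{n+dj}\|\leq e^{-\delta n}\qquad(0\leq j<k).
\end{equation}

(i) Take $g_j,\tau,\mu$ from Lemma \ref{lem:isolate}. Interchanging $\underline A$ and $\underline A'$ changes the sign of $\mu$, so we may assume $\tau+\mu\sqrt D\neq0$. As $\underline t$ and $\underline u$ are rational, applying $\sigma\in G_\Q$ to \eqref{eq:isolate} gives
\[
\sum_j\sigma(g_j)A_{n+dj}=\lambda_\sigma\sigma(\alpha)^n,\qquad\lambda_\sigma:=\sigma(\tau)+\sigma(\mu)\sqrt D.
\]
Let $P_{n,j}$ be the integer nearest to $Q_nA_{n+dj}$. By \eqref{eq:simul}, the numbers $z_n=\sum_jg_jP_{n,j}$ satisfy the hypothesis of Lemma \ref{lem:roth}. So there is a $\beta\in\Q(\alpha)$ with
\begin{equation}\label{eq:beta}
\sigma(\beta)=\sigma(\tau)+\sigma(\mu)\sqrt D\quad\text{whenever }|\sigma(\alpha)|\geq1.
\end{equation}
Taking $\sigma=\mathrm{id}$ shows that $\beta\neq0$. Hence $\alpha$ is an algebraic integer.

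(ii) Let $s_n$ be the sum of those terms in the power sum form of $t_n$ whose roots are conjugates of $\alpha$. It is rational, and by (i) it has bounded denominators for $n\geq0$. After multiplying $Q_n$ by a constant and decreasing $\delta$, we therefore have \eqref{eq:simul} for $A_n-s_n$ in place of $A_n$. Repeat the derivation of \eqref{eq:beta} with $\underline t-\underline s$ in place of $\underline t$. Now $\tau=0$ and $\mu\neq0$, so $\sigma(\beta/\mu)=\sqrt D$ whenever $|\sigma(\alpha)|\geq1$. Taking $\sigma=\mathrm{id}$ gives $\beta/\mu=\sqrt D$. Thus every $\sigma$ with $|\sigma(\alpha)|\geq1$ fixes $\sqrt D$.
\end{proof}

\section{Proof of the main result}
We keep the notation $\underline t,\underline u,\Omega$, so that $A_n+A_n'=2t_n$ and $A_n-A_n'=2u_n\sqrt D$. Consider the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Each $\alpha\in\Omega$ is an algebraic integer if $|\alpha|\geq1$, and the reciprocal of one if $|\alpha|\leq1$.
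\item For each root $\alpha$ of $\underline u$ and each $\sigma\in G_\Q$ that is non-trivial on $K$, one of $|\alpha|,|\sigma(\alpha)|$ is $<1$ and the other is $>1$.
\end{enumerate}
If $\underline u\neq0$, these conditions imply case (c). Indeed, every root of $\underline u$ then has conjugates on both sides of the unit circle, so it is a unit by (C1). Moreover, if $\pi\in K[X]$ is irreducible, any root of $\pi$ is sent to any root of $\pi'$ by some $\sigma$ that is non-trivial on $K$. So (C2) gives the Pisot property.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:disjoint}, it suffices to show that $\underline u\neq0$ implies (b) or (c). In the first two steps we assume that $\Omega$ is non-degenerate. Note that the reversed sequence $(A_{-n})_n$ also has bounded period lengths, and that reversal inverts all roots.
\smallskip

\textit{Step 1: If $\underline u$ has a root off the unit circle, then \textup{(C1)} and \textup{(C2)} hold.}
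Proposition \ref{prop:key} applies to $(A_n)_n$ or to $(A_{-n})_n$. By its part (ii), $\underline u$ has roots on both sides of the unit circle, so the proposition applies to both sequences. The two instances of (i) give (C1), and the two instances of (ii) give (C2).
\smallskip

\textit{Step 2: If all roots of $\underline u$ lie on the unit circle, then \textup{(b)} holds.}
Conclusion (ii) of Proposition \ref{prop:key} is now false for both $(A_n)_n$ and $(A_{-n})_n$. So its assumption fails for both, which means that all members of $\Omega$ are units. In particular, $\underline t$ has bounded denominators. By Kronecker's theorem, the roots of $\underline u$ are roots of unity. By non-degeneracy there is only one, and it is therefore rational. Thus $u_n=(\pm1)^nf(n)$ with $0\neq f\in\Q[X]$.

Suppose that $h=\deg f\geq1$. Let $n\to\infty$ through even integers in such a way that each of $A_n,A_{n+2},\dots,A_{n+2h}$ converges modulo $1$. The limits are rational by Proposition \ref{prop:cf}(a), so
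\[
\sum_{j=0}^h(-1)^{h-j}\binom hjA_{n+2j}
\]
has a rational limit modulo $1$. But this sum is a rational number with bounded denominator plus $2^hh!\,b\sqrt D$, where $b$ is the leading coefficient of $f$. It therefore takes finitely many values modulo $1$, all irrational. This contradiction shows that $f$ is constant.
\smallskip

\textit{Step 3: The general case.}
Choose $N\geq1$ such that $\Omega^N=\{\alpha^N:\alpha\in\Omega\}$ is non-degenerate. For $0\leq r<N$, put $\underline A^{(r)}=(A_{Nn+r})_n$ and $\underline u^{(r)}=(u_{Nn+r})_n$. Since $\underline A$ and $\underline A'$ are each non-degenerate, no terms of either power sum merge when we pass to these subsequences. Hence the set $\Omega$ attached to $\underline A^{(r)}$ is exactly $\Omega^N$, and Step 1 or Step 2 applies to $\underline A^{(r)}$ whenever $\underline u^{(r)}\neq0$.

Suppose first that no root of $\underline u$ is a root of unity. Then no $\underline A^{(r)}$ is of type (b), so (C1) and (C2) hold for each $\underline A^{(r)}$ with $\underline u^{(r)}\neq0$. There is at least one such $r$. Also, if $P_r$ is the characteristic polynomial of $\underline u^{(r)}$, then $\prod_rP_r(X^N)$ annihilates $\underline u$. So the $N$th power of each root of $\underline u$ is a root of some $\underline u^{(r)}$. The properties in (C1) and (C2) pass from $\alpha^N$ to $\alpha$. They therefore hold for $\underline A$, and we are in case (c).

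Finally, suppose that some root $\zeta$ of $\underline u$ is a root of unity. The sequences $\underline A$ and $\underline A'$ are real and non-degenerate, so any root of unity in $\Omega$ equals its complex conjugate. It is thus $\pm1$ and, being rational, a root of both $\underline A$ and $\underline A'$. Hence $\zeta=\pm1$ is the only root of unity in $\Omega$, and $\zeta^N$ is a root of every $\underline u^{(r)}$. This rules out (C2), so every $\underline A^{(r)}$ is of type (b). It follows that $\underline t$ has bounded denominators and that $\underline u$ is periodic. The roots of a periodic sequence are simple and are roots of unity. Therefore $u_n=u_0\zeta^n$, and we are in case (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bez} J.-P. B\'ezivin, \emph{Une g\'en\'eralisation du th\'eor\`eme de Skolem--Mahler--Lech}, Quart. J. Math. Oxford (2) \textbf{40} (1989), 133--138.

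\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{CYZ} Z. Chen, Z. Ye and W. Zheng, \emph{Distribution modulo one of linear recurrent sequences}, arXiv:2604.14036 (2026).

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mend\`es France}, Acta Math. \textbf{193} (2004), 175--191.

\bibitem{KMN} A. Kulkarni, N. M. Mavraki and K. D. Nguyen, \emph{Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja--Zannier}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3787--3804.

\bibitem{KSS} V. Kumar, V. Singh and J. Sprang, \emph{$S$-units and period length of continued fractions of linear recursions}, arXiv:2509.14599 (2025).

\bibitem{Mah} K. Mahler, \emph{On the fractional parts of the powers of a rational number (II)}, Mathematika \textbf{4} (1957), 122--124.

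\bibitem{MF} M. Mend\`es France, \emph{Remarks and problems on finite and periodic continued fractions}, Enseign. Math. (2) \textbf{39} (1993), 249--257.

\bibitem{Pis} C. Pisot, \emph{R\'epartition (mod 1) des puissances successives des nombres r\'eels}, Comment. Math. Helv. \textbf{19} (1946), 153--160.

\bibitem{Sch} A. Schinzel, \emph{On some problems of the arithmetical theory of continued fractions}, Acta Arith. \textbf{6} (1961), 393--413.

\bibitem{vdW} B. L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.
\end{thebibliography}

\end{document}
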